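\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Paranormal operators and the scalar extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that every paranormal operator on a Hilbert space is subscalar. This carries Putinar's theorem on hyponormal operators, previously extended as far as class A, to the end of the classical chain of generalized normal operators. We also prove that every paranormal operator on an arbitrary complex Banach space has Bishop's property $(\beta)$. Both theorems hold for the larger class of $n$-paranormal operators. An example shows that the asymptotic orthogonality of approximate eigenvectors, from which $(\beta)$ had been inferred in the Hilbert space case, does not imply that property. As consequences, paranormal operators on Banach spaces have closed local spectral subspaces, and quasisimilar ones have equal spectra and equal essential spectra.
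\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\mathcal X$ is a nonzero complex Banach space, $\mathcal H$ is a nonzero complex Hilbert space, and $\mathbb B(\mathcal X)$ is the algebra of bounded operators on $\mathcal X$. We write $\sigma(T)$ and $\sigma_e(T)$ for the spectrum and the Fredholm essential spectrum of $T$, and abbreviate $T-zI$ to $T-z$. An operator $T\in\mathbb B(\mathcal H)$ is \emph{quasinormal} if it commutes with $T^*T$, \emph{subnormal} if it has a normal extension, and \emph{hyponormal} if $TT^*\le T^*T$. Following Furuta, Ito and Yamazaki \cite{FIY}, it is \emph{of class A} if $|T|^2\le|T^2|$, where $|T|=(T^*T)^{1/2}$. The \emph{paranormal} operators of Istr\u a\c tescu \cite{Is} and Furuta \cite{Fu} are those for which $\|Tx\|^2\le\|T^2x\|\|x\|$ for every $x$. These classes form the chain
\begin{equation}\label{chain}
\begin{aligned}
\text{normal}&\subsetneq\text{quasinormal}\subsetneq\text{subnormal}\\
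&\subsetneq\text{hyponormal}\subsetneq\text{class A}\subsetneq\text{paranormal}.
\end{aligned}
\end{equation}
The last definition makes sense on every Banach space. More generally, for an integer $n\ge2$, we call $T\in\mathbb B(\mathcal X)$ \emph{$n$-paranormal} if
\begin{equation}\label{npara}
\|Tx\|^n\le\|T^nx\|\,\|x\|^{n-1},\qquad x\in\mathcal X.
\end{equation}
Thus $2$-paranormal means paranormal (some authors shift the index by one). A paranormal operator is $n$-paranormal for every $n$; see \cite[Lemma 4.5]{ZY}.

Beyond the subnormal class there are no normal extensions, but one may still ask for an extension with a smooth functional calculus. An operator $S$ on a Banach space $\mathcal K$ is \emph{scalar of order $m$} if there is a continuous unital algebra homomorphism $\Phi\colon C^m(\mathbb C)\to\mathbb B(\mathcal K)$ with $\Phi(z)=S$. An operator is \emph{subscalar of order $m$} if it is similar to the restriction of such an $S$ to a closed invariant subspace. Every subscalar operator has the following property, which goes back to Bishop \cite{Bi}; see \cite{EP,LN}. We say that $T\in\mathbb B(\mathcal X)$ has \emph{property $(\beta)$} if, for every open $U\subseteq\mathbb C$ and every sequence of analytic functions $f_k\colon U\to\mathcal X$,
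\[
(T-z)f_k(z)\to0\ \text{locally uniformly}\quad\Longrightarrow\quad f_k\to0\ \text{locally uniformly}.
\]

The \emph{scalar extension problem} asks how far along \eqref{chain} the operators remain subscalar. The fundamental result is due to Putinar.

\begin{theorem}\cite{Pu84}
Every hyponormal operator is subscalar of order $2$.
\end{theorem}

Brown's invariant subspace theorem for hyponormal operators with thick spectrum \cite{Br} rests on this model. Putinar's theorem was later extended to $p$-hyponormal operators \cite{LRY}, and Jung, Ko and Lee reached the next member of \eqref{chain}.

\begin{theorem}\cite{JKL}\label{classA}
Every operator of class A is subscalar of order $12$.
\end{theorem}

Both extensions pass through a transform of $T$ which is hyponormal. No such reduction is known for paranormal operators. Nor does Putinar's basic inequality $\|(T-z)^*x\|\le\|(T-z)x\|$ survive, even with a constant, since an eigenspace of a paranormal operator need not be reducing \cite{Uc}. This leaves the last member of the chain.

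\begin{question}\label{q1}
Is every paranormal operator on a Hilbert space subscalar?
\end{question}

On Banach spaces less is known. The \emph{local spectrum} $\sigma_T(x)$ is the complement of the union of all open sets on which $(T-z)f(z)=x$ has an analytic solution $f$. The operator $T$ has \emph{Dunford's property $(C)$} if $\{x:\sigma_T(x)\subseteq F\}$ is closed for every closed $F\subseteq\mathbb C$. Laursen obtained this property, which is weaker than $(\beta)$, under a much stronger hypothesis than paranormality.

\begin{theorem}\cite{La}\label{laursen}
If $T\in\mathbb B(\mathcal X)$ and $T-z$ is paranormal for every $z\in\mathbb C$, then $T$ has property $(C)$.
\end{theorem}

\begin{question}\label{q2}
Does every paranormal operator on a Banach space have property $(\beta)$?
\end{question}

The Hilbert space case of Question \ref{q2} calls for a comment. Uchiyama and Tanahashi \cite{UT} showed that a paranormal $T\in\mathbb B(\mathcal H)$ satisfies
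\begin{equation}\label{orth}
(T-\lambda)x_k\to0,\quad (T-\mu)y_k\to0,\quad\lambda\ne\mu\quad\Longrightarrow\quad\langle x_k,y_k\rangle\to0
\end{equation}
for all bounded sequences $(x_k)$ and $(y_k)$, and they inferred $(\beta)$ from this. A corresponding statement for $n$-paranormal operators appears in \cite{DK}. However, \eqref{orth} controls only locally bounded sequences $(f_k)$, and Example \ref{shift} shows that it does not imply $(\beta)$; see also the corrigendum to \cite{UT}. We know of no complete published proof even in that case.

Theorems \ref{mainH} and \ref{mainB} answer Questions \ref{q1} and \ref{q2}, respectively, in the affirmative, and for all $n$-paranormal operators. The scalar extension acts on a Hilbert space and has order $4n+1$. For paranormal operators the order is $9$, so Theorem \ref{classA} is improved even within class A.

Our starting point is the solution by Zhou and Yang of the root problem for paranormal operators \cite[Lemma 4.11 and Theorem 4.12]{ZY}. They squeeze the logarithmically convex sequence $\|T^kx\|$ until the paranormal inequality is nearly an equality, and then convert its small defect into a norm estimate. Their vectors $x$ lie in narrow spectral subspaces of $|T^n|$, where $T^n$ is quasinormal. We have no spectral measure at our disposal, and apply the same principle to approximate eigenvectors and approximate Jordan chains. Two further observations make it effective. Along a Jordan chain the orbit norms grow linearly, which is incompatible with logarithmic convexity. In Hilbert space the leading part of the defect is an inner product, so it can be integrated by parts in the spectral parameter.

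Section 2 contains the example just mentioned, a Landau type inequality with a sharp exponent, and the proof of property $(\beta)$. In Section 3 we construct the scalar extension. Section 4 collects spectral consequences and records what remains open.

\section{Approximate Jordan chains and Bishop's property $(\beta)$}

We first show that qualitative information on approximate eigenvectors cannot suffice. Let $(e_k)_{k\ge0}$ be the standard basis of $\ell^2$ or $\ell^1$.

\begin{example}\label{shift}
Choose $s_k\in[-1,1]$ with $s_{k+1}-s_k\to0$ in such a way that for every integer $L\ge1$ there is an index $c=c(L)\ge L$ with
\[
s_{c+j}=-\frac{j+1/2}{L},\qquad -L\le j<L.
\]
This is done by joining these blocks with slowly increasing ones. Define $W$ on $\ell^2$ by $We_k=\exp(s_k)e_{k+1}$. Then $W$ satisfies \eqref{orth} but does not have property $(\beta)$.

Indeed, let $(x_k)$ be bounded with $(W-\lambda)x_k\to0$. Since $W$ has no eigenvalues, $x_k\to0$ weakly. The operator $W^*W-WW^*$ is compact, so
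\[
\|(W-\lambda)^*x_k\|^2=\|(W-\lambda)x_k\|^2-\langle(W^*W-WW^*)x_k,x_k\rangle\to0.
\]
If $(y_k)$ is bounded and $(W-\mu)y_k\to0$, it follows that
\[
(\mu-\lambda)\langle y_k,x_k\rangle=\langle y_k,(W-\lambda)^*x_k\rangle-\langle(W-\mu)y_k,x_k\rangle\to0.
\]
This is \eqref{orth}. Now put $b_j=\exp(-j^2/(2L))$ and $f_L(z)=\sum_{j=-L}^{L-1}b_jz^{-j}e_{c+j}$. As $b_{j+1}=\exp(s_{c+j})b_j$, we have
\[
(W-z)f_L(z)=\exp(-L/2)\bigl(z^{1-L}e_{c+L}-z^{1+L}e_{c-L}\bigr).
\]
As $L\to\infty$, this tends to zero uniformly on the annulus $\bigl|\log|z|\bigr|<1/4$, whereas $\|f_L(z)\|\ge b_0=1$.
\end{example}

The quantitative substitute for \eqref{orth} is the next lemma. It resembles the inequality of Kallman and Rota \cite{KR} for generators of contraction semigroups, with a different exponent.

\begin{lemma}\label{landau}
Let $T\in\mathbb B(\mathcal X)$ be $n$-paranormal and let $z\ne0$. Then
\begin{equation}\label{cubic}
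\|(T-z)y\|^3\le\kappa(z)\,\|(T-z)^2y\|\,\|y\|^2,\qquad y\in\mathcal X,
\end{equation}
where $\kappa(z)=c_0n^2|z|\max\{1,\|T\|/|z|\}^{n+1}$ and $c_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Since $T/z$ is $n$-paranormal, we may take $z=1$. Put
\[
M=\max\{1,\|T\|\},\qquad x=(T-1)y,\qquad w=(T-1)x.
\]
We may assume that $x\ne0$, and we set $\delta=\|w\|/\|x\|$. Because $\|x\|\le2M\|y\|$, there is an integer $K$ with
\begin{equation}\label{K}
n\le50nM\frac{\|y\|}{\|x\|}\le K\le100nM\frac{\|y\|}{\|x\|}.
\end{equation}
We claim that
\begin{equation}\label{claim}
1\le480M^{n-1}K^2\delta.
\end{equation}
This is clear if $\delta>1/4$, so suppose that $\delta\le1/4$.

For integers $t\ge K$, let $v_t=y+tx$ and $\varphi(t)=\log\|v_t\|$. By \eqref{K} we have $\|y\|\le t\|x\|/50$, and hence
\begin{equation}\label{linear}
\|v_t\|\ge\frac{t\|x\|}{2},\qquad\bigl|\varphi(t)-\log(t\|x\|)\bigr|\le\frac1{49}.
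\end{equation}
The vectors $v_t$ form an approximate orbit:
\[
Tv_t=v_{t+1}+tw,\qquad T^nv_t=v_{t+n}+\sum_{i=0}^{n-1}(t+i)T^{n-1-i}w.
\]
Together with the first inequality in \eqref{linear}, this gives
\[
\|Tv_t\|\ge(1-2\delta)\|v_{t+1}\|,\qquad\|T^nv_t\|\le(1+2nM^{n-1}\delta)\|v_{t+n}\|.
\]
Apply \eqref{npara} to $v_t$ and take logarithms. Since $\log(1-2\delta)\ge-4\delta$, we obtain
\begin{equation}\label{almostconvex}
\varphi(t+n)-n\varphi(t+1)+(n-1)\varphi(t)\ge-6nM^{n-1}\delta,\qquad t\ge K.
\end{equation}

We add the $K^2$ inequalities \eqref{almostconvex} with $t=K+a+b$, where $0\le a,b<K$. In view of the polynomial identity
\[
(\xi^n-n\xi+n-1)\Bigl(\sum_{a=0}^{K-1}\xi^a\Bigr)^2=(\xi^K-1)^2\sum_{i=0}^{n-2}(n-1-i)\xi^i,
\]
the result is
\begin{equation}\label{summed}
\sum_{i=0}^{n-2}(n-1-i)\bigl[\varphi(3K+i)-2\varphi(2K+i)+\varphi(K+i)\bigr]\ge-6nM^{n-1}K^2\delta.
\end{equation}
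On the other hand, $i\le K$, so by \eqref{linear} each bracket is at most
\[
\log\Bigl(1-\frac{K^2}{(2K+i)^2}\Bigr)+\frac4{49}\le-\frac19+\frac4{49}<-\frac1{40}.
\]
The coefficients in \eqref{summed} add up to $n(n-1)/2\ge n/2$. Thus $n/80\le6nM^{n-1}K^2\delta$, which is \eqref{claim}. Substituting the upper bound for $K$ from \eqref{K} gives \eqref{cubic} with $c_0=480\cdot10^4$.
\end{proof}

The following example shows that the exponent in Lemma \ref{landau} is the best possible, already for $n=2$.

\begin{example}
Let $0<\varepsilon\le1/4$. Give $\mathbb C^2$ its Euclidean norm $|\cdot|$, and give $\mathcal X=\mathbb C^2\oplus\ell^1$ the norm $\|(v,w)\|=|v|+\|w\|$. For $v=(a,b)$, define
\[
Av=(a+\varepsilon b,b),\qquad T(v,w)=(Av,\ \varepsilon^2a\,e_0+11Uw),
\]
where $Ue_k=e_{k+1}$. Then $T$ is paranormal, $\|T\|=11$, and the unit vector $y=((0,1),0)$ satisfies
\[
\|(T-1)y\|=\varepsilon,\qquad\|(T-1)^2y\|=\varepsilon^3.
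\]
Hence, for $p<3$, there is no inequality $\|(T-1)y\|^p\le C\|(T-1)^2y\|\|y\|^{p-1}$ with $C$ depending only on $\|T\|$ and $p$.

Only paranormality needs an argument. Let $|v|=1$, $j=\varepsilon^2|a|$ and $s=\operatorname{Re}(a\bar b)$. Then
\[
|Av|^4-|A^2v|^2=(2\varepsilon s+\varepsilon^2|b|^2)^2-2\varepsilon^2|b|^2\le8\varepsilon^2s^2\le8j.
\]
As $|Av|^2+|A^2v|\ge9/16+1/2>1$, it follows that $|Av|^2\le|A^2v|+8j$. Moreover $2|Av|j+j^2\le3j$. By homogeneity,
\[
(|Av|+\varepsilon^2|a|)^2\le|v|\,(|A^2v|+11\varepsilon^2|a|),\qquad v\in\mathbb C^2.
\]
For $x=(v,w)$ we have
\[
\|Tx\|=|Av|+\varepsilon^2|a|+11\|w\|,\qquad\|T^2x\|\ge|A^2v|+11\varepsilon^2|a|+121\|w\|.
\]
The Cauchy--Schwarz inequality in $\mathbb R^2$ now gives $\|Tx\|^2\le\|T^2x\|\|x\|$.
\end{example}

If $f$ is analytic and $(T-z)f(z)$ is small, then $f(z)$ and $f'(z)$ form an approximate Jordan chain. This turns \eqref{cubic} into an estimate which requires no a priori bound on $f$.

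\begin{proposition}\label{disc}
Let $T\in\mathbb B(\mathcal X)$ be $n$-paranormal, and let $\Delta$ be a closed disc with centre $\lambda$ and radius $R>0$ such that $0\notin\Delta$. Let $f$ be an $\mathcal X$-valued function analytic near $\Delta$, and put $g(z)=(T-z)f(z)$. Then
\[
\|f(\lambda)\|\le2\eta_1+\frac{512\,\kappa\,\eta_2}{R^2},
\]
where $\kappa$, $\eta_1$ and $\eta_2$ are the maxima over $\Delta$ of $\kappa(z)$, $\|g'(z)\|$ and $\|g(z)+(T-z)g'(z)\|$, respectively.
\end{proposition}

\begin{proof}
Differentiation gives
\[
(T-z)f'=f+g',\qquad(T-z)^2f'=g+(T-z)g'.
\]
By Lemma \ref{landau} with $y=f'(z)$,
\begin{equation}\label{holder}
\|f(z)\|\le\eta_1+(\kappa\eta_2)^{1/3}\|f'(z)\|^{2/3},\qquad z\in\Delta.
\end{equation}
Let $d(z)=R-|z-\lambda|$ and $B=\max_{\Delta}d(z)^2\|f(z)\|$. If $d(z)>0$, then $\|f\|\le4B/d(z)^2$ on the circle of radius $d(z)/2$ about $z$. Cauchy's estimate therefore gives $\|f'(z)\|\le8B/d(z)^3$. Inserting this in \eqref{holder}, multiplying by $d(z)^2$ and taking the supremum, we get
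\[
B\le R^2\eta_1+4(\kappa\eta_2)^{1/3}B^{2/3}.
\]
One of the two terms on the right is at least $B/2$. Hence $B\le2R^2\eta_1$ or $B\le512\kappa\eta_2$. Since $R^2\|f(\lambda)\|\le B$, the assertion follows.
\end{proof}

This settles Question \ref{q2}.

\begin{theorem}\label{mainB}
For every $n\ge2$, every $n$-paranormal operator on a complex Banach space has Bishop's property $(\beta)$.
\end{theorem}

\begin{proof}
Let $f_k\colon U\to\mathcal X$ be analytic, and suppose that $g_k=(T-z)f_k$ tends to zero locally uniformly. Then so does $g_k'$. Given a compact set $F\subseteq U\setminus\{0\}$, choose $R>0$ so that the closed $R$-neighbourhood $F_R$ of $F$ lies in $U\setminus\{0\}$. On $F_R$ the function $\kappa(z)$ is bounded, and $g_k$ and $g_k'$ tend to zero uniformly. Proposition \ref{disc} shows that $f_k\to0$ uniformly on $F$. If $0\in U$, we apply this to a small circle about $0$, and the maximum principle gives uniform convergence inside that circle.
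\end{proof}

\section{Scalar extensions of $n$-paranormal operators}

In this section $T\in\mathbb B(\mathcal H)$ is $n$-paranormal and $\Omega=\{z:|z|<\|T\|+1\}$. The letter $C$ stands for positive constants depending only on $n$ and $\|T\|$. For $z\in\mathbb C$, define
\begin{align*}
Q_z&=T^{*n}T^n-n|z|^{2n-2}T^*T+(n-1)|z|^{2n}I,\\
P_z&=T^{*n}-n\bar z^{\,n-1}T^*+(n-1)\bar z^{\,n}I,\\
M_z&=\sum_{i=0}^{n-1}z^iT^{n-1-i},\qquad L_z=M_z-nz^{n-1}I.
\end{align*}
The operator $Q_z$ measures the defect in \eqref{npara}. For $n=2$, its positivity for all $z$ is Ando's characterization of paranormality \cite{An}. All that we need about $P_z$, apart from the next lemma, is that it is a polynomial in $\bar z$ of degree $n$ with leading coefficient $(n-1)I$.

\begin{lemma}\label{defect}
There are positive constants $C_1$ and $C_2$, depending only on $n$ and $\|T\|$, such that for all $z\in\Omega$ and $x\in\mathcal H$,
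\begin{equation}\label{pointwise}
\|P_z(z^nx)\|^2\le C_1\operatorname{Re}\langle z^nx,L_z(T-z)x\rangle+C_2\|(T-z)x\|^2.
\end{equation}
\end{lemma}

\begin{proof}
The arithmetic--geometric mean inequality and \eqref{npara} give
\begin{align*}
\frac{\|T^nx\|^2+(n-1)|z|^{2n}\|x\|^2}{n}&\ge|z|^{2n-2}\bigl(\|T^nx\|\|x\|^{n-1}\bigr)^{2/n}\\
&\ge|z|^{2n-2}\|Tx\|^2.
\end{align*}
Thus $Q_z\ge0$. With $q=2n(\|T\|+1)^{2n}$ we have $\|Q_z\|\le q$ on $\Omega$, and therefore
\begin{equation}\label{CS}
\|Q_zx\|^2\le q\langle Q_zx,x\rangle.
\end{equation}

Put $y=(T-z)x$, so that $Tx=zx+y$ and $T^nx=z^nx+M_zy$. Substitution gives
\begin{equation}\label{Qx}
Q_zx=P_z(z^nx)+\bigl(T^{*n}M_z-n|z|^{2n-2}T^*\bigr)y.
\end{equation}
In the quadratic form the terms containing $\|x\|^2$ cancel. Using $|z|^{2n-2}\langle zx,y\rangle=\langle z^nx,z^{n-1}y\rangle$, we find
\begin{equation}\label{Qxx}
\begin{aligned}
\langle Q_zx,x\rangle&=\|z^nx+M_zy\|^2-n|z|^{2n-2}\|zx+y\|^2+(n-1)|z|^{2n}\|x\|^2\\
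&=2\operatorname{Re}\langle z^nx,L_zy\rangle+\|M_zy\|^2-n|z|^{2n-2}\|y\|^2.
\end{aligned}
\end{equation}
By \eqref{Qx} and \eqref{CS}, $\|P_z(z^nx)\|^2\le2q\langle Q_zx,x\rangle+C\|y\|^2$. Now \eqref{Qxx} yields \eqref{pointwise} with $C_1=4q$.
\end{proof}

It is essential that the first term on the right of \eqref{pointwise} carries no absolute value. After integration over $z$, this allows us to move derivatives from $x$ to $(T-z)x$.

Write $\partial=\partial/\partial z$ and $D=\partial/\partial\bar z$, and let $dA$ be area measure. For $f\in C^\infty(\overline\Omega,\mathcal H)$, set
\[
\|f\|_m^2=\sum_{i+j\le m}\int_\Omega\|\partial^iD^jf(z)\|^2\,dA(z).
\]
The completion in this norm is the Sobolev space $W^m(\Omega,\mathcal H)$, which is a Hilbert space. We denote the inner product of $L^2(\Omega,\mathcal H)$ by $\langle\cdot,\cdot\rangle_0$, and the operators of pointwise multiplication by $P_z$ and $L_z$ by $P$ and $L$.

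\begin{proposition}\label{key}
For every $h\in C_c^\infty(\Omega,\mathcal H)$,
\[
\Bigl\|\int_\Omega h\,dA\Bigr\|\le C\,\|(T-z)h\|_{4n}.
\]
\end{proposition}

\begin{proof}
Put $g=(T-z)h$ and $u=z^nh$, and define the finite quantities
\[
a_j=\|PD^ju\|_0,\qquad a=\max_{n\le j\le2n}a_j.
\]
We first prove that $a\le C\|g\|_{4n}$. The operator $D$ commutes with $T$ and with multiplication by $z$, so
\[
(T-z)D^jh=D^jg,\qquad z^nD^jh=D^ju.
\]
Applying Lemma \ref{defect} to $x=D^jh(z)$ and integrating over $\Omega$, we obtain
\begin{equation}\label{aj}
a_j^2\le C_1\bigl|\langle D^ju,LD^jg\rangle_0\bigr|+C_2\|D^jg\|_0^2.
\end{equation}

The commutator of $D$ with a multiplication operator is multiplication by the $\bar z$-derivative of the multiplier. Hence the $n$-fold commutator of $D$ with $P$ is the scalar $(n-1)\,n!$. Explicitly, for every smooth function $v$,
\begin{equation}\label{comm}
(n-1)\,n!\,v=\sum_{i=0}^n(-1)^i\binom ni D^{n-i}\bigl(PD^iv\bigr).
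\end{equation}
Let $n\le j\le2n$. Take $v=D^nu$ in \eqref{comm} and apply $D^{j-n}$ to get
\[
(n-1)\,n!\,D^ju=\sum_{i=0}^n(-1)^i\binom ni D^{j-i}\bigl(PD^{n+i}u\bigr).
\]
We pair this identity with $LD^jg$ and integrate by parts. All the functions have compact support, the formal adjoint of $D$ is $-\partial$, and $L_z$ is a polynomial in $z$. Therefore
\begin{equation}\label{parts}
\bigl|\langle D^ju,LD^jg\rangle_0\bigr|\le C\sum_{i=0}^na_{n+i}\,\bigl\|\partial^{j-i}(LD^jg)\bigr\|_0\le Ca\,\|g\|_{2j}.
\end{equation}
Combining \eqref{aj} with \eqref{parts} and taking the maximum over $n\le j\le2n$, we arrive at
\[
a^2\le Ca\,\|g\|_{4n}+C\|g\|_{4n}^2.
\]
Thus $a\le C\|g\|_{4n}$, as claimed.

Finally, $\bar z^{\,n}P_z$ is a polynomial in $\bar z$ of degree $2n$ with leading coefficient $(n-1)I$. Integrating by parts $2n$ times gives
\[
\int_\Omega\bar z^{\,n}P_z\,D^{2n}h(z)\,dA(z)=(n-1)\,(2n)!\int_\Omega h\,dA.
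\]
Since $|\bar z^{\,n}|=|z^n|$, the integrand on the left has norm $\|P_zD^{2n}u(z)\|$. By the Cauchy--Schwarz inequality,
\[
\Bigl\|\int_\Omega h\,dA\Bigr\|\le Ca_{2n}\le C\|g\|_{4n}.\qedhere
\]
\end{proof}

We can now settle Question \ref{q1}. The quotient model below is that of Putinar \cite{Pu84}, formed here with the full Sobolev norm. Proposition \ref{key} replaces the estimate which he derived from hyponormality.

\begin{theorem}\label{mainH}
Let $n\ge2$ and let $T\in\mathbb B(\mathcal H)$ be $n$-paranormal. Then there are a Hilbert space $\mathcal K$, a scalar operator $S\in\mathbb B(\mathcal K)$ of order $4n+1$, and a bounded operator $V\colon\mathcal H\to\mathcal K$ which is bounded below and satisfies $VT=SV$. In particular, every paranormal operator on a Hilbert space is subscalar of order $9$.
\end{theorem}

\begin{proof}
Let $m=4n+1$ and $\mathcal W=W^m(\Omega,\mathcal H)$. Let $\mathcal N$ be the closure of $(T-z)\mathcal W$ in $\mathcal W$, and put $\mathcal K=\mathcal W/\mathcal N$. For $\psi\in C^m(\mathbb C)$, multiplication by $\psi$ is bounded on $\mathcal W$, with norm at most $C\|\psi\|_{C^m(\overline\Omega)}$. It commutes with $T-z$, so it leaves $\mathcal N$ invariant and induces an operator $\Phi(\psi)$ on $\mathcal K$. The map $\Phi$ is a continuous unital homomorphism. Hence $S=\Phi(z)$ is scalar of order $m$.

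Let $Vx$ be the class of the constant function $x$. Then $V$ is bounded, and $VT=SV$ because $(T-z)x\in\mathcal N$. To see that $V$ is bounded below, take $x\in\mathcal H$ and $f\in C^\infty(\overline\Omega,\mathcal H)$, and put
\[
G=x+(T-z)f.
\]
Fix $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $\{|z|\le\|T\|+1/2\}$. The function
\[
F=\chi f+(1-\chi)(z-T)^{-1}x,
\]
whose second term is understood to be zero where $\chi=1$, is smooth on $\overline\Omega$ and satisfies $x+(T-z)F=\chi G$. Near $\partial\Omega$ it equals the analytic function $(z-T)^{-1}x$. Consequently $h=DF$ belongs to $C_c^\infty(\Omega,\mathcal H)$ and $(T-z)h=D(\chi G)$. By Stokes' theorem,
\[
\int_\Omega h\,dA=\frac1{2\mathrm i}\int_{\partial\Omega}(z-T)^{-1}x\,dz=\pi x.
\]
Proposition \ref{key} now gives
\[
\|x\|\le C\|D(\chi G)\|_{4n}\le C\|x+(T-z)f\|_m.
\]
The functions $(T-z)f$ with $f$ smooth are dense in $\mathcal N$. Taking the infimum over $f$, we conclude that $\|x\|\le C\|Vx\|$. Thus $V\mathcal H$ is a closed invariant subspace of $S$, and $T$ is similar to $S|_{V\mathcal H}$.
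\end{proof}

Recall that $T\in\mathbb B(\mathcal H)$ is \emph{$*$-paranormal} if $\|T^*x\|^2\le\|T^2x\|\|x\|$ for all $x$.

\begin{corollary}
Every $*$-paranormal operator is subscalar of order $13$.
\end{corollary}

\begin{proof}
Applying the defining inequality to $Tx$, we get
\[
\|Tx\|^4\le\|T^*Tx\|^2\|x\|^2\le\|T^3x\|\|Tx\|\|x\|^2.
\]
So $T$ is $3$-paranormal, as is well known, and Theorem \ref{mainH} applies.
\end{proof}

\section{On local spectra and quasisimilarity}

Operators $T\in\mathbb B(\mathcal X)$ and $S\in\mathbb B(\mathcal Y)$ are \emph{quasisimilar} if there are injective bounded operators $A\colon\mathcal X\to\mathcal Y$ and $B\colon\mathcal Y\to\mathcal X$ with dense ranges such that $AT=SA$ and $BS=TB$. We use the following known facts.

\begin{theorem}\label{known}
Let $T\in\mathbb B(\mathcal X)$ have property $(\beta)$.
\begin{itemize}
\item[(i)] $T$ has property $(C)$ \cite[Section 1.2]{LN}, and it is similar to the restriction of a decomposable operator to a closed invariant subspace \cite{AE}.
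\item[(ii)] If $S$ has property $(\beta)$ and is quasisimilar to $T$, then $\sigma(S)=\sigma(T)$ and $\sigma_e(S)=\sigma_e(T)$ \cite{Pu92}; see also \cite[Section 3.7]{LN}.
\end{itemize}
\end{theorem}

Part (i) of the next corollary removes the assumption on the translates from Theorem \ref{laursen}. Part (ii) extends Clary's theorem on the spectra of quasisimilar hyponormal operators \cite{Cl}.

\begin{corollary}
Let $T\in\mathbb B(\mathcal X)$ be $n$-paranormal.
\begin{itemize}
\item[(i)] $T$ has property $(C)$ and is similar to a restriction of a decomposable operator.
\item[(ii)] If $S$ is a $k$-paranormal Banach space operator for some $k\ge2$, and $S$ is quasisimilar to $T$, then $\sigma(S)=\sigma(T)$ and $\sigma_e(S)=\sigma_e(T)$.
\end{itemize}
\end{corollary}

\begin{proof}
Combine Theorems \ref{mainB} and \ref{known}.
\end{proof}

The estimate behind Theorem \ref{mainB} also limits the growth of the resolvent.

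\begin{corollary}
Let $T\in\mathbb B(\mathcal X)$ be $n$-paranormal and let $0<r<1$. There is a constant $C_r$, depending only on $r$, $n$ and $\|T\|$, such that
\[
\|(T-\lambda)^{-1}\|\le\frac{C_r}{\operatorname{dist}(\lambda,\sigma(T))^2}
\]
whenever $\lambda\notin\sigma(T)$ and $r\le|\lambda|\le1/r$.
\end{corollary}

\begin{proof}
Let $d=\operatorname{dist}(\lambda,\sigma(T))$ and $R=\frac12\min\{d,r\}$. Apply Proposition \ref{disc} to $f(z)=(T-z)^{-1}x$. Here $\eta_1=0$ and $\eta_2=\|x\|$, so $\|(T-\lambda)^{-1}\|\le512\kappa/R^2$. The number $\kappa$ is bounded in terms of $r$, $n$ and $\|T\|$. So is $d/R$, since $d\le\|T\|+1/r$.
\end{proof}

\begin{remark}
Two matters are not settled here. We do not claim that the order $4n+1$ in Theorem \ref{mainH} is the least possible. Also, Lemma \ref{defect} depends on the inner product, and we do not know whether the decomposable extension of a paranormal operator on a general Banach space can always be chosen scalar of finite order.
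\end{remark}

\end{document}
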